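# Sharp limits of extrapolation in the eigenvector continuation approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many sampling states, and of what accuracy, eigenvector continuation needs in the worst case. Let $H_0+gH_1$ have a gap $\Delta$ on an interval of couplings of length $L$, and let $W$ be an interaction scale, for instance the spectral width of $H_1$. Both requirements are governed by the number $K_\Lambda=\exp(\pi\sqrt{\Lambda/8})$, where $\Lambda=LW/\Delta$. Up to a factor of order $\Lambda$, this many exact sampling states are sufficient for every such system, wherever they are placed in the interval. They are also necessary for a single particle in a moving well. A sampling error $\varepsilon$ turns into a target error $\varepsilon^\omega$, where in the worst case $1/\omega$ equals $K_\Lambda$ up to powers of $\Lambda$. No other processing of the same sampling data avoids the exponential cost.

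## I. Introduction

Ground states of strongly correlated systems can often be computed accurately only in a narrow range of couplings. Eigenvector continuation uses a few such states as a variational basis at other couplings [1,2]. Sowiński and Garcia-March pointed out a limitation of this strategy [3]. With trapped fermions and a three-level model, they showed that the method cannot improve on the truncated basis in which the sampling states were obtained. They also argued that it cannot recognize its own failure. Their evidence consists of examples and does not say how severe the limitation can be.

Convergence has been analyzed near the sampling points [4–6]. Geometric convergence has also been proved under the assumption that the eigenvalue stays isolated in a prescribed complex domain [7]. For scalar functions on a prescribed domain, analytic continuation is known to turn an error $\varepsilon$ into a fractional power of $\varepsilon$ [8,9]. The physical information, however, is usually a gap at real couplings. From a gap $\Delta$ and a spectral width $W$, standard perturbation theory guarantees analyticity in a strip of half-width $\Delta/W$ [10]. Continuation over a distance $L$ along this strip, as in [1,2], has a cost exponential in $\Lambda=LW/\Delta$.

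In this work we show that the true worst-case cost is set by

$$K_\Lambda=\exp\big(\pi\sqrt{\Lambda/8}\big),\tag{1}$$

and that the constant in the exponent is exact. We first solve a model which requires this cost. Then we prove that no gapped system requires more, up to powers of $\Lambda$. The square root comes from the concavity of the ground-state energy, which is known to give a similar gain for the length of the ground-state path [11]. Here we need a sharp estimate for the complex continuation of that path.

## II. Gapped Hamiltonians

Let $H(g)=H_0+gH_1$, where $H_0$ and $H_1$ are Hermitian quadratic forms on a common domain. The infimum $E(g)$ of the energy over normalized states is a concave function of $g\in\mathbb R$. On $I=[0,L]$ we assume that it is attained by a normalized state $\psi_g$ and that

$$H(g)-E(g)\ge\Delta\,\big(1-|\psi_g\rangle\langle\psi_g|\big).\tag{2}$$

To include unbounded interactions, we use the slopes of the tangents drawn to the graph of $E$ from the point $(x,E(x)+\Delta)$, $x\in I$:

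$$\sigma_+(x)=\inf_{u<x}\frac{E(x)+\Delta-E(u)}{x-u},\qquad \sigma_-(x)=\sup_{u>x}\frac{E(u)-E(x)-\Delta}{u-x}.\tag{3}$$

Both are nonincreasing in $x$. For example, if $u<x'<x$, the first quotient at $x$ is a weighted mean of the quotient at $x'$ and of the number $[E(x)-E(x')]/(x-x')$, which is smaller by concavity.

We call the family *admissible* with parameters $L,W,\Delta$ if (2) holds and $\sigma_+(0)-\sigma_-(L)\le W$. For bounded $H_1$ one may take for $W$ the width of its spectrum, as follows from $|u|\to\infty$ in (3). We assume $\Lambda=LW/\Delta\ge16$, which can be arranged by enlarging $W$.

Given $K$ sampling states at distinct couplings $g_1,\dots,g_K$, the method minimizes the energy at a target $g_\odot\in I$ over their span $V$. Matrix elements are taken to be exact. We write $\delta E$ for the excess of this minimum over $E(g_\odot)$. If $P_V$ projects onto $V$, then (2) gives

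$$\delta E\ge\Delta\,\big(1-\|P_V\psi_{g_\odot}\|^2\big).\tag{4}$$

A normalized sampling state has *accuracy* $\varepsilon$ if its energy at its own coupling $g_k$ is at most $E(g_k)+\varepsilon\Delta$. Below, $c,c_0,c_1$ are absolute constants, and $c$ may change from line to line.

## III. Particle in a moving well

Consider a particle with position $q$ and momentum $p$ in a Pöschl–Teller well, seen from the frame that moves with the well:

$$H(g)=p^2+1-3\,\mathrm{sech}^2 2q-2gp.\tag{5}$$

We use the standard factorization [12]. With $a=\partial_q+\tanh 2q$ one has $H_0=a^\dagger a$ and $aa^\dagger=p^2+1+\mathrm{sech}^2 2q\ge1$. Since $H(g)=e^{igq}H_0e^{-igq}-g^2$, we obtain

$$\psi_g=e^{igq}\psi_0,\qquad \psi_0^2=\tfrac2\pi\,\mathrm{sech}\,2q,\qquad E(g)=-g^2,\qquad\Delta=1.$$

The slopes (3) are $-2x\pm2$, so $W=2L+4$. Every $\Lambda\ge16$ is realized by $L=\sqrt{1+\Lambda/2}-1\ge2$. We take $g_\odot=L$ and sample in the window $[0,\frac12]$, which contains the initial fraction $1/\sqrt{2\Lambda}$ of $I$.

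**Theorem 1.** For the model (5) the following statements hold.

(a) Any $K$ exact sampling states from the window give $\delta E\ge\Delta\,e^{-43K/K_\Lambda}$.

(b) For every integer $C\ge1$ there is a $C$-dimensional truncated basis in which diagonalization yields all ground states of the window with accuracy $\varepsilon=7\cdot4^{-C}$. Any number of these states gives $\delta E\ge\Delta\,(\varepsilon/7)^{15/K_\Lambda}$.

(c) For any $K$ points of the window and any $0<\eta<\Delta$ there is a second family $H'(g)$, admissible with parameters $L,W,\Delta-\eta$. It has the same sampling states and the same vectors $H(g)\psi_{g_k}$ for all $g$ and $k$. Its ground-state energy satisfies $E'(L)-E(L)\ge\frac\eta2e^{-43K/K_\Lambda}$.

*Proof.* (a) A Fourier transform gives $\langle\psi_g|\psi_{g'}\rangle=\mathrm{sech}[\pi(g-g')/4]$. Cauchy's determinant formula reads $\det[\mathrm{sech}(u_j-u_k)]=\prod_{j<k}\tanh^2(u_j-u_k)$. The squared distance from a span is a ratio of Gram determinants, so

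$$B^2:=1-\|P_V\psi_L\|^2=\prod_{k=1}^K\tanh^2\frac{\pi(L-g_k)}4.\tag{6}$$

For $v\ge3\pi/8$ we have $-\log\tanh^2v\le4.04\,e^{-2v}$. Moreover, $e^{-\pi L/2}\le e^{\pi/2}/K_\Lambda$. Since $4.04\,e^{3\pi/4}<43$, it follows that $B^2\ge e^{-43K/K_\Lambda}$. Now use (4).

(b) Take the basis $q^n\psi_0$, $0\le n<C$. Its span is the limit of $V$ when $C$ sampling points merge at zero. By (4) and (6), every normalized state in it has a target error of at least

$$\tanh^{2C}(\pi L/4)\ge e^{-20C/K_\Lambda}\ge(\varepsilon/7)^{15/K_\Lambda}.$$

To check the accuracy, let $\phi=\psi_0\sum_{n<C}(igq)^n/n!$. We use the identity $\langle F\psi_g|H(g)-E(g)|F\psi_g\rangle=\int|F'|^2\psi_0^2$ with $F=\phi/\psi_g$, for which $|F'|=|g|^C|q|^{C-1}/(C-1)!$. We also have $|\phi-\psi_g|\le\psi_0|gq|^C/C!$ and $\int q^{2n}\psi_0^2\le\frac4\pi(n!)^2$. Hence both $\langle\phi|H(g)-E(g)|\phi\rangle$ and $\|\phi-\psi_g\|^2$ are at most $\frac4\pi g^{2C}$. For $|g|\le\frac12$, normalization leaves an energy error below $7\cdot4^{-C}$.

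(c) Set $H'(g)=H(g)+\eta(1-P_V)$. The added term is nonnegative and vanishes on $V$, so the sampling data are unchanged. We have $E\le E'\le E+\eta$, and the second level does not move down. Thus the gap is at least $\Delta-\eta$, and (3) shows that $W$ can be kept. Finally, (2) gives

$$H'(L)-E(L)\ge\eta\,\big(2-|\psi_L\rangle\langle\psi_L|-P_V\big)\ge\eta\,\big(1-\|P_V\psi_L\|\big)\ge\eta B^2/2.\qquad\square$$

Part (b) is a quantitative form of the effect observed in [3]. The sampling states converge exponentially fast in the cutoff, while the target remains almost orthogonal to the basis as long as $C\ll K_\Lambda$.

Part (c) extends the obstacle to every method that sees the Hamiltonian only through the sampling states and its action on them. A large residual may warn that the answer is wrong, but these data do not determine the right answer. For $\eta=\Delta/\sqrt\Lambda$, lowering the gap to $\Delta-\eta$ changes (1) only by a bounded factor.

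The unboundedness of $p$ is not essential. On the Hardy space of the unit disk, let $Z$ be multiplication by a conformal map onto the rectangle $(-1,L+1)\times(-1,1)$. Put $H(g)=(Z-g)(Z-g)^\dagger-g^2$. For $g\in I$ the ground states are Szegő kernels, and the gap is at least $1$ because $\|(Z-g)F\|\ge\|F\|$. The spectral width of $H_1=-Z-Z^\dagger$ is at most $2L+4$. The hyperbolic tangents in (6), which are pseudo-hyperbolic distances in the strip $|\mathrm{Im}\,g|<1$, are replaced by the larger distances in the rectangle. Hence (a) holds for bounded operators as well.

## IV. Arbitrary gapped system

We now show that (5) is essentially the hardest case. Put $N=c_0\sqrt\Lambda\,K_\Lambda$, where $c_0\ge1$ is fixed in Lemma 3. Note that $\Lambda\le N$.

**Theorem 2.** The following statements hold for every admissible family and every target in $I$.

(a) Exact sampling states at any $K$ distinct points of $I$ give

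$$\delta E\le c\,\Delta N^{16}e^{-2K/N}.$$

(b) Take any window in $I$ of length $fL>0$, and any $0<\varepsilon\le\frac12$. Define

$$\omega=\big[1+N\log(c_1N^3/f)\big]^{-1},\qquad K=\max\big\{1,\lfloor\tfrac12\omega N\log(1/\varepsilon)\rfloor\big\}.$$

Sampling states of accuracy $\varepsilon$ at $K$ points of the window, spaced by $fL/K$, give

$$\delta E\le c\,\Delta N^{16}\varepsilon^\omega.$$

The proof continues the ground state to a Riemann surface, bounds the hyperbolic length of $I$ on that surface, and then interpolates.

### A. Reduction to matrices

Subtracting a constant from $H_1$, we arrange that all $\sigma_\pm(x)$ lie in $[0,W]$. Every nonzero state $\phi$ defines an affine function $\ell_\phi(u)=\langle\phi|H(u)|\phi\rangle/\|\phi\|^2\ge E(u)$. By (3), any affine function $\ell\ge E$ with $\ell(x)\le E(x)+\Delta$ has its slope in $[\sigma_-(x),\sigma_+(x)]$. In particular, $\ell_{\psi_x}$ has a slope $s_x\in[0,W]$, and

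$$0\le\ell_{\psi_x}(u)-E(u)\le W|u-x|\qquad(x,u\in I).\tag{7}$$

Let $\ell_\phi(x)=E(x)+d$. If $d>\Delta$, apply the slope bound to the convex combination of $\ell_\phi$ and $\ell_{\psi_x}$ with weight $\Delta/d$ on the former. Whatever the value of $d$, the slope of $\ell_\phi$ thus differs from $s_x$ by at most $W(1+d/\Delta)$. Together with (7), this gives

$$H(g_\odot)-E(g_\odot)\le(1+\Lambda)\,[H(x)-E(x)]+2\Lambda\Delta\qquad(x\in I).\tag{8}$$

Define the norm $\|\phi\|_\odot^2=\|\phi\|^2+\langle\phi|H(g_\odot)-E(g_\odot)|\phi\rangle/\Delta$. Then

$$\phi\in V,\quad\|\phi-\psi_{g_\odot}\|_\odot\le\beta\quad\Longrightarrow\quad\delta E\le12\Lambda\Delta\beta^2.\tag{9}$$

Indeed, for $\beta\le\frac12$ the trial state $\phi$ gives $\delta E\le4\Delta\beta^2$. Otherwise, a single sampling state gives $\delta E\le3\Lambda\Delta$ by (8).

Now restrict $H(g)$ to the span of finitely many exact ground states: those at $0$, $L$, $g_\odot$, all $g_k$, and a grid in $I$ of spacing at most $\Delta/(2W\sqrt\Lambda)$. These remain ground states of the restriction. By (7) and the min–max principle, the restricted gap on $I$ is at least $\Delta'$, where

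$$\Delta'=\Delta\Big(1-\frac1{2\sqrt\Lambda}\Big),\qquad h=\Delta\Big(1-\frac1{\sqrt\Lambda}\Big).$$

From now on $H(g)$ is this matrix family and $E$ is its lowest eigenvalue. We redefine $\sigma_\pm(x)$ by (3) with $h$ in place of $\Delta$. They still lie in $[0,W]$, because the restriction can only raise $E$ and leaves $E(0)$ and $E(L)$ unchanged.

### B. Surface of continued ground states

Consider the curve $\mathcal C$ of points $P=(g,\mathcal E)\in\mathbb C^2$ with $\det(H(g)-\mathcal E)=0$. An eigenvector $\phi$ at $P$ satisfies $\ell_\phi(g)=\mathcal E$. For nonreal $g$ this condition determines the real affine function $\ell_\phi$. We denote it by $\ell_P$ in that case, and also whenever the eigenspace is one-dimensional.

For $x\in I$ put

$$e_x=E(x)+h,\qquad J_x=H(x)-e_x,\qquad\sigma_x(P)=\frac{\mathcal E-e_x}{g-x}.$$

The matrix $J_x$ is invertible and has exactly one negative eigenvalue. Let $\Sigma_x$ be the Riemann sphere with the segment $[\sigma_-(x),\sigma_+(x)]$ removed.

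The next lemma is a variant of a standard fact about forms with one negative square [13]. Studying determinantal curves through their intersections with lines is also classical; see [14].

**Lemma 1.** For each $\sigma\in\Sigma_x$, exactly one point $P\in\mathcal C$ has $\sigma_x(P)=\sigma$ and an eigenvector with $\phi^\dagger J_x\phi<0$. It is a smooth point of $\mathcal C$ with a one-dimensional eigenspace. It depends holomorphically on $\sigma$ and continuously on $(x,\sigma)$. These points form an open set $D_x\subset\mathcal C$, and those with real $g$ satisfy $\mathcal E=E(g)$.

*Proof.* For $\sigma=\infty$ the point is $(x,E(x))$. For finite $\sigma$, write $z=g-x=1/w$. The eigenvalue equation becomes $(wJ_x+H_1-\sigma)\phi=0$.

Let $\sigma$ be nonreal. Then there is no real root $w$, and

$$\mathrm{Im}\,w\;\phi^\dagger J_x\phi=\mathrm{Im}\,\sigma\,\|\phi\|^2.$$

We therefore need the roots with $\mathrm{Im}\,w\,\mathrm{Im}\,\sigma<0$. Their number, counted with multiplicity, is constant in each half-plane of $\sigma$. As $\sigma\to\pm i\infty$, the ratios $w/\sigma$ tend to the eigenvalues of $J_x^{-1}$. So this number is one.

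Let $\sigma$ be real. By (3) there is a real $z_1\ne0$ for which $G=J_x+z_1(H_1-\sigma)$ is positive definite. We have

$$J_x+z(H_1-\sigma)=(1-z/z_1)J_x+(z/z_1)G.$$

Diagonalize $J_x$ relative to $G$. Exactly one relative eigenvalue $\mu$ is negative, and it gives the simple root $z=z_1\mu/(\mu-1)$. At this root the matrix is positive semidefinite, so $\mathcal E=E(g)$. All other roots have $\phi^\dagger J_x\phi>0$.

In every case the line of slope $\sigma$ through $(x,e_x)$ has a simple intersection with $\mathcal C$ at $P$. The condition $\phi^\dagger J_x\phi<0$ is open. The implicit function theorem and uniqueness give the remaining claims. $\square$

**Lemma 2.** The Riemann surface $X=\bigcup_{x\in I}D_x$ is simply connected and invariant under complex conjugation. A point $P\in X$ lies in $D_x$ if and only if $\ell_P(x)<e_x$.

*Proof.* The inequality is the same as $\phi^\dagger J_x\phi<0$. It remains to check that it implies $\sigma_x(P)\in\Sigma_x$. For nonreal $g$ this follows from

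$$\mathrm{Im}\,\sigma_x(P)=[e_x-\ell_P(x)]\,\frac{\mathrm{Im}\,g}{|g-x|^2}.\tag{10}$$

This argument applies to every nonreal point of $\mathcal C$, so it also proves invariance under conjugation.

For real $g>x$, the line $\ell_P$ is the tangent to $E$ at $g$, and its slope exceeds $\sigma_x(P)$. The quotient $[E(u)-e_x]/(u-x)$ then has a positive derivative at $u=g$, which gives $\sigma_x(P)<\sigma_-(x)$. The case $g<x$ is symmetric, and $g=x$ gives $\sigma_x(P)=\infty$.

The space $Y=\{(x,\sigma):x\in I,\ \sigma\in\Sigma_x\}$ is contractible: push $\sigma$ to infinity along rays issuing from the slope $dE/dx$, and then contract $I$. By Lemma 1, $Y$ maps continuously onto $X$.

Since $E$ is concave, the set $\{x\in I:\ell_P(x)<e_x\}$ is an interval for each $P$. Divide a loop in $X$ into arcs, each lying in a single $D_x$, and lift these arcs to $Y$. At each junction $P$, connect the lifts by varying $x$ within this interval. The result is a loop in $Y$, so the original loop is contractible. $\square$

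By the uniformization theorem, $X$ is the plane or the strip $|\mathrm{Im}\,\zeta|<1$. We may choose the coordinate $\zeta$ so that conjugation acts as $\zeta\mapsto\bar\zeta$. Its fixed points are exactly the points with real $g$, so we may also assume that $\mathrm{Im}\,g>0$ for $\mathrm{Im}\,\zeta>0$.

The slope of $\ell_P$ lies in $[0,W]$. Hence $0\le\mathrm{Im}\,\mathcal E\le W\,\mathrm{Im}\,g$ in the upper half. On the real axis $g'>0$ and $0\le\mathcal E'\le Wg'$. Let $T=[t_0,t_1]$ be the real segment that $g$ maps onto $I$.

We shall use Robertson's representation [15]. If $F$ is holomorphic in the unit disk, real on the diameter, and has $\mathrm{Im}\,F\ge0$ above it, then

$$F(\xi)=F(0)+F'(0)\int_{-1}^1\frac{\xi\,d\mu(v)}{1-2v\xi+\xi^2}$$

for a probability measure $\mu$. It implies

$$|F(\xi)-F(0)|\le\frac{F'(0)}{(1-|\xi|)^2},\qquad|F'(\xi)|\le\frac{2F'(0)}{(1-|\xi|)^3}.\tag{11}$$

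For real $\xi$ it also gives $|F(\xi)-F(0)|\ge F'(0)|\xi|/(1+|\xi|)^2$. Transferred to the strip by $\xi=\tanh[\pi(\zeta-t)/4]$, it gives

$$\mathrm{Im}\,F(t+iy)\ge\frac{\sin\pi y}{\pi}F'(t)\qquad(0\le y<1).\tag{12}$$

### C. Length of the interval

The hyperbolic length of $T$ in the strip is $\pi|T|/2$. The following estimate is the source of the sharp constant.

**Lemma 3.** If $X$ is the strip, then $\pi|T|/2\le\log N$ for a suitable absolute constant $c_0$.

*Proof.* Fix $0<\theta<1$. For $|\mathrm{Im}\,\zeta|\le\theta/2$, consider the chord between two vertically shifted points:

$$M(\zeta)=\frac{g(\zeta+i\theta/2)-g(\zeta-i\theta/2)}{i},\qquad S(\zeta)=\frac{\mathcal E(\zeta+i\theta/2)-\mathcal E(\zeta-i\theta/2)}{iM(\zeta)}.$$

Put $t=\mathrm{Re}\,\zeta$. By (12), $\mathrm{Re}\,M$ is at least a positive multiple of $g'(t)$. By (11), the numerator of $S$ is at most a multiple of $\mathcal E'(t)\le Wg'(t)$. Both multiples depend only on $\theta$, so $S$ is bounded. On the real axis, $M(t)=2\,\mathrm{Im}\,g(t+i\theta/2)$ and $S(t)\in[0,W]$.

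*Values on the upper edge.* For real $u$, let $x=g(u)$, and let $P$ be the point with coordinate $u+i\theta$. Then

$$m(u):=\mathrm{Re}\,\frac1{M(u+i\theta/2)}=\frac{\mathrm{Im}\,g(u+i\theta)}{|g(u+i\theta)-x|^2},$$

$$-\mathrm{Im}\,S(u+i\theta/2)=[\ell_P(x)-E(x)]\,m(u)\ge0.$$

For $\tau>0$, the subset of $Y$ on which $|\mathrm{Im}\,\sigma|\ge\tau$ or $\sigma=\infty$ is compact. Its image in $X$ therefore misses the line $\mathrm{Im}\,\zeta=\theta$ once $\theta$ is close to $1$. By (10) and Lemma 2, we then have $[e_x-\ell_P(x)]\,m(u)<\tau$ for $u\in T$. Thus, uniformly on $T$ as $\theta\to1$,

$$-\mathrm{Im}\,S(u+i\theta/2)\ge h\,m(u)-o(1).\tag{13}$$

*Two integral bounds.* We use the Poisson representation of nonnegative harmonic functions in a strip [16]. If $F$ is holomorphic near $0\le\mathrm{Im}\,\zeta\le\theta/2$, real on the real axis, and has $\mathrm{Im}\,F\ge0$ in this strip, then

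$$F'(t)\ge\int k(t-u)\,\mathrm{Im}\,F(u+i\theta/2)\,du,\qquad k(t)=\frac\pi{\theta^2}\,\mathrm{sech}^2\frac{\pi t}\theta,\qquad\int k=\frac2\theta.$$

This applies to $F=-S$, by boundedness and the maximum principle. The total increase of $-S$ along the real axis is at most $W$. Integrating over all $t$ and using (13), we find

$$\int_Tm\le\frac W{2h}+o(1).\tag{14}$$

Choose $R$ by $e^{\pi R}=\sqrt\Lambda$. If $|T|\le2R$, there is nothing to prove. Otherwise put $T'=[t_0+R,t_1-R]$. Applying the same inequality to $F=g$ and integrating over $T$ gives

$$\int_{T'}M\le\frac L{\tanh\pi R}.\tag{15}$$

*End effects.* Since $\mathrm{Re}(1/M)$ is positive and even in $\mathrm{Im}\,\zeta$, its Poisson representation on the real axis is

$$\frac1{M(t)}=\frac1\theta\int\mathrm{sech}\frac{\pi(t-u)}\theta\,m(u)\,du+A_+e^{\pi t/\theta}+A_-e^{-\pi t/\theta},\qquad A_\pm\ge0.$$

The kernel has unit mass. Let $t\in T$. Because $e^{-v}\le\mathrm{sech}\,v\le2e^{-v}$ for $v\ge0$, the contribution of $u>t_1$ together with the $A_+$ term is at most $2e^{-\pi(t_1-t)}/M(t_1)$. The left end is treated in the same way.

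To bound $M(t_j)$, take $x=g(t_j)$ and map the unit disk into $D_x$ through $\sigma=W/2+W(\xi+1/\xi)/4$. At the origin, $|dg/d\xi|=4h/W$. The conformal radius of the strip at a real point is $4/\pi$, so the Schwarz lemma gives $g'(t_j)\ge\pi h/W$. By (12), $M(t_j)\ge2\sin(\pi\theta/2)\,h/W$. Together with (14), this yields

$$\int_{T'}\frac1M\le\frac W{2h}\Big(1+\frac4\pi e^{-\pi R}\Big)+o(1).\tag{16}$$

Multiply (15) by (16), apply the Cauchy–Schwarz inequality, and let $\theta\to1$:

$$(|T|-2R)^2\le\frac{LW}{2h}\,\frac{1+\frac4\pi e^{-\pi R}}{\tanh\pi R}=\frac\Lambda2\big[1+O(\Lambda^{-1/2})\big].$$

Hence $\pi|T|/2\le\pi\sqrt{\Lambda/8}+\frac12\log\Lambda+O(1)$. $\square$

### D. Interpolation of sampling states

We can now prove Theorem 2. Put

$$r=\frac{N-1}{N+1},\qquad\rho=\frac N{N+1}.$$

By Lemma 3 there is a holomorphic embedding of the unit disk $|\xi|<1$ in $X$, compatible with conjugation, such that $g(0)=g_\odot$ and $I\subset g([-r,r])$. If $X$ is the plane, such an embedding exists trivially. Shrinking the disk if necessary, we place one endpoint of $I$ at $|\xi|=r$.

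Primes now denote derivatives with respect to $\xi$. The lower bound following (11) gives $\gamma:=g'(0)\le5L$. For $|\xi|\le\rho$, (11) gives

$$|g-g_\odot|\le cLN^2,\quad|\mathcal E-E(g_\odot)|\le cWLN^2,\quad|g'|\le c\gamma N^3,\quad|\mathcal E'|\le cW\gamma N^3.\tag{17}$$

*A bounded eigenvector.* Let $\mathcal A$ be the adjugate matrix of $H(g)-\mathcal E$. The partial derivatives of the determinant are $\mathrm{tr}(H_1\mathcal A)$ and $-\mathrm{tr}\,\mathcal A$. They do not vanish simultaneously on $X$. Therefore

$$\Pi=\frac{g'\mathcal A}{\mathrm{tr}\,\mathcal A}=\frac{\mathcal E'\mathcal A}{\mathrm{tr}(H_1\mathcal A)}$$

defines a holomorphic matrix function with $\mathrm{tr}\,\Pi=g'$ and $\mathrm{tr}(H_1\Pi)=\mathcal E'$. It has the form $\phi\chi^\dagger$, where $\phi$ and $\chi$ are eigenvectors at $P$ and $\bar P$.

Choose $x$ with $P\in D_x$, and put $J=H(x)-E(x)-\Delta'$. We have $\phi^\dagger J\phi\le-(\Delta'-h)\|\phi\|^2$, and the same holds for $\chi$. The matrix $J$ has only one negative eigenvalue, so it cannot be negative definite on a plane. Thus $|\chi^\dagger J\phi|^2\ge(\phi^\dagger J\phi)(\chi^\dagger J\chi)$, which gives

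$$(\Delta'-h)\,\|\Pi\|\le|\mathrm{tr}(J\Pi)|=\big|(\mathcal E-E(x)-\Delta')\,g'-(g-x)\,\mathcal E'\big|\le c\gamma WLN^5.$$

Set $\Psi(\xi)=\Pi(\xi)\psi_{g_\odot}/\gamma$. Then $\Psi(0)=\psi_{g_\odot}$. At the point $\xi_k\in[-r,r]$ corresponding to $g_k$, the vector $\Psi(\xi_k)$ is a multiple of $\psi_{g_k}$.

The energy of $\phi$ at $x$ exceeds the original ground-state energy by less than $\Delta$. Hence (8) gives $\|\Psi\|_\odot^2\le4\Lambda\|\Psi\|^2$, and

$$\|\Psi(\xi)\|_\odot\le c\Lambda^2N^5\le cN^7\qquad(|\xi|\le\rho).$$

*Exact sampling states.* We may assume that the target is not a sampling point. Define

$$b_k(\xi)=\frac{\rho(\xi-\xi_k)}{\rho^2-\xi\xi_k},\qquad b=\prod_kb_k,\qquad a_k=-\frac{b(0)}{\xi_kb'(\xi_k)}.$$

The residue theorem gives

$$\psi_{g_\odot}-\sum_ka_k\Psi(\xi_k)=\frac{b(0)}{2\pi i}\oint_{|\xi|=\rho}\frac{\Psi(\xi)\,d\xi}{\xi\,b(\xi)}.$$

On the contour $|b|=1$, while $|b(0)|\le(r/\rho)^K=(1-1/N)^K$. The left side therefore has $\odot$-norm at most $cN^7e^{-K/N}$. Statement (a) follows from (9).

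*Inexact sampling states.* Write such a state as $\alpha_k\psi_{g_k}+\delta_k$, with $\delta_k\perp\psi_{g_k}$. Equations (2) and (8), applied to the original family, give $|\alpha_k|^2\ge\frac12$ and $\|\delta_k\|_\odot^2\le4\Lambda\varepsilon$.

By (17), $|\xi_j-\xi_k|\ge f|j-k|/(cKN^3)$. Moreover,

$$|a_k|\le\prod_{j\ne k}\frac1{|b_j(\xi_k)|}\le\prod_{j\ne k}\frac2{|\xi_j-\xi_k|}.$$

Using $\sum_k1/[(k-1)!\,(K-k)!]=2^{K-1}/(K-1)!$ and $K^{K-1}/(K-1)!\le e^K$, we obtain $\sum_k|a_k|\le(c_1N^3/f)^K$ for a suitable $c_1\ge1$.

Replace each $\psi_{g_k}$ in the interpolant by $\psi_{g_k}+\delta_k/\alpha_k$. Then (9) applies with

$$\beta=cN^7\Big[e^{-K/N}+\sqrt{\Lambda\varepsilon}\,\big(c_1N^3/f\big)^K\Big].$$

If $\frac12\omega N\log(1/\varepsilon)\ge1$, our choice of $K$ gives $(c_1N^3/f)^K\sqrt\varepsilon\le e^{-K/N}\le2\varepsilon^{\omega/2}$, and (b) follows. Otherwise $\varepsilon^\omega\ge e^{-2/N}$, and (b) follows from $\delta E\le3\Lambda\Delta$. $\square$

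## V. Conclusions

Suppose that sampling is restricted to the initial fraction $1/\sqrt{2\Lambda}$ of the interval, and that we require $\delta E\le\Delta/2$ throughout $I$ for every admissible family. By Theorems 1 and 2, the smallest sufficient number $K_*$ of exact sampling states satisfies

$$\tfrac1{63}\,K_\Lambda\le K_*\le c\,\Lambda K_\Lambda.$$

The required accuracy $\varepsilon_*$ of inexact sampling states satisfies

$$\log\log\frac1{\varepsilon_*}=\pi\sqrt{\Lambda/8}+O(\log\Lambda).$$

The sensitivity to sampling errors reported in [3] can therefore be doubly exponential in $\sqrt\Lambda$. With suitably spaced sampling points, it is never worse.

The upper bounds depend neither on the dimension of the Hilbert space nor on locality. For $n$ particles with $\|H_1\|=O(n)$, a fixed gap and a fixed interval, $e^{O(\sqrt n)}$ exact sampling states suffice. The bounds also cover the trapped fermions of [3] on any interval where the ground state is gapped, since one-dimensional contact interactions give a finite $E(g)$ for all real $g$ and hence a finite $W$. The error floor found there is caused by the cutoff and is absent for exact sampling states.

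These are worst-case statements for ground states with one linear control parameter. We have not determined the exact power of $\Lambda$ in $K_*$. We also do not claim that a local many-body Hamiltonian with a fixed gap attains the lower bound; locality may allow a much smaller cost.
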